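# From LTL to Deterministic Parity Automata: The Optimal Blow-Up for Every Alphabet Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** An LTL formula of length $n$ can be translated into a deterministic parity automaton (DPA) with $2^{2^{O(n)}}$ states. This bound is usually called optimal, but the matching lower bound uses formulas with linearly many atomic propositions. We show that for a fixed set of propositions the bound is not optimal: $2^{2^{O(n/\log n)}}$ states suffice. More generally, for formulas of length $n$ over $p\le n$ propositions, the worst-case size of a DPA is $2^{2^{\Theta(n\log(p+1)/\log n)}}$. The construction avoids Safra trees, and allows past operators and all binary Boolean connectives. It follows that LTL synthesis for specifications written with $b$ characters takes time $2^{2^{\Theta(b/\log b)}}$, however many propositions they use.

## 1 Introduction

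Controllers for LTL specifications are usually synthesized by solving a game on a deterministic parity automaton. The classical route to this automaton builds a Büchi automaton [16] and determinizes it [14], which gives $2^{2^{O(n)}}$ states for a formula of length $n$. Esparza, Křetínský, Raskin and Sickert [6, Theorem 3] reached the same bound without Safra's construction, by way of limit-deterministic automata. Later translations have the same worst-case guarantee. They include the one of Esparza, Křetínský and Sickert [7], and those for LTL with past of Azzopardi, Lidell and Piterman [2] and of Lidell and Piterman [12].

These translations are considered optimal because of a result of Kupferman and Rosenberg [9], which sharpens one of Kupferman and Vardi [10]. They give formulas of length $O(k)$ whose deterministic automata have $2^{2^{\Omega(k)}}$ states. However, these formulas use $\Theta(k)$ propositions. Over a fixed alphabet their formulas have length $O(k\log k)$, which leaves a gap between $2^{2^{\Omega(n/\log n)}}$ and $2^{2^{O(n)}}$.

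In this paper we close the gap by lowering the upper bound. We prove that every formula of length $n$ over $p$ propositions has a DPA with

$$2^{2^{O(n\log(p+1)/\log n)}}$$

states, and that this is tight for all $1\le p\le n$. This improves the bound of [6] whenever $p=n^{o(1)}$, and recovers it for $p=n$. If size is measured by the number $b$ of characters in the formula, the improvement needs no restriction on $p$: the bound is $2^{2^{O(b/\log b)}}$. To our knowledge, these are the first such bounds for full LTL with a sublinear top exponent. Length here means the size of the syntax tree. If only distinct subformulas are counted, we show that a linear top exponent is necessary already for one proposition.

In the first part of the paper we give the translation. Its size is governed by the number of ways in which a single subformula can behave on a stretch of a finite word. The construction starts from the standard tableau [11,16] and uses the fact that its runs do not merge, as Morgenstern and Schneider do [13]. It records factors of the input by Büchi-style summaries [3] and keeps a list of them, as in Colcombet's algebraic determinization [5]. It derives colors from positions in a list, as in [6,14].

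In the second part we bound the number of behaviors, which is the main new step. We show that only operators with two long operands contribute substantially, and a formula has few of these. Treating all short subformulas together is the "Four Russians" idea [1]. Operators with one known operand were also exploited by Kuhtz and Finkbeiner [8], for path checking.

In the last part we determine the time complexity of synthesis.

**Structure of the paper.** Section 2 fixes notation. Section 3 constructs the DPA. Section 4 proves the upper and lower bounds, Section 5 treats synthesis, and Section 6 concludes. Three proofs are given in the appendices.

## 2 Preliminaries

**LTL.** The *atoms* are the propositions and the constants $\mathbf{tt},\mathbf{ff}$. Formulas are built from atoms with $\neg$, arbitrary binary Boolean connectives, and the temporal operators $\mathbf X$ (next), $\mathbf U$ (until), $\mathbf W$ (weak until), $\mathbf Y$ (yesterday) and $\mathbf S$ (since). The semantics is the usual one, and $\mathbf Y\alpha$ is false at position $0$. The operators $\mathbf F$, $\mathbf G$ and release are abbreviations that increase length by at most a constant factor. A formula is *temporal* if its outermost operator is.

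The *length* of a formula is the number of nodes of its syntax tree. We fix a formula $\varphi$ of length $n\ge2$. Letters are sets of propositions of $\varphi$. Logarithms are to base $2$.

**Parity automata.** A DPA has a total deterministic transition function and a positive integer *color* on each transition. It accepts a word if the least color seen infinitely often is even.

**Labellings.** A *labelling* of a nonempty finite or infinite word gives each subformula $\psi$ of $\varphi$ a *signal*, that is, a bit $\psi(t)$ for each position $t$. Two conditions must hold.

* **(L1)** At each position, atoms and Boolean connectives are evaluated as usual. If $\psi$ is $\alpha\mathbf U\beta$, $\alpha\mathbf W\beta$ or $\alpha\mathbf S\beta$, then $\beta(t)\le\psi(t)\le\alpha(t)\vee\beta(t)$.
* **(L2)** For consecutive positions $t,t+1$:

$$
\begin{aligned}
&(\mathbf X\alpha)(t)=\alpha(t+1),\qquad (\mathbf Y\alpha)(t+1)=\alpha(t),\\
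&\psi(t)=\beta(t)\vee(\alpha(t)\wedge\psi(t+1)) &&\text{for }\psi=\alpha\mathbf U\beta\text{ or }\alpha\mathbf W\beta,\\
&\psi(t+1)=\beta(t+1)\vee(\alpha(t+1)\wedge\psi(t)) &&\text{for }\psi=\alpha\mathbf S\beta.
\end{aligned}
$$

The *column* at $t$ is the tuple of all bits at $t$. A labelling is *initial* if $(\mathbf Y\alpha)(0)=0$ and $(\alpha\mathbf S\beta)(0)=\beta(0)$ for all subformulas of these forms.

The $\mathbf U$- and $\mathbf W$-subformulas are called *obligations*. An obligation $\psi=\alpha\mathbf U\beta$ is *discharged* at $t$ if $\psi(t)=\beta(t)$. An obligation $\psi=\alpha\mathbf W\beta$ is discharged at $t$ if $\psi(t)=\alpha(t)\vee\beta(t)$. A labelling of an infinite word is *fair* if it discharges every obligation infinitely often.

**Lemma 1.**

(a) On a finite interval $J$, the signal of a non-atomic subformula $\psi$ is determined by the signals of its operands on $J$ and, if $\psi$ is temporal, one further bit.

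(b) Two initial labellings with the same column at $t$ agree on $[0,t]$.

(c) An infinite word has finitely many initial labellings. Exactly one is fair, namely the *true labelling*, which gives every subformula its truth values.

*Proof.* For (a), the further bit is the value of $\psi$ at the last position of $J$ for $\mathbf X,\mathbf U,\mathbf W$, and at the first position for $\mathbf Y,\mathbf S$. Part (b) follows by induction on subformulas, using (a) with $J=[0,t]$. By (b), distinct initial labellings have distinct columns at all late positions, so there are at most $2^n$ of them.

For the rest of (c), use induction on subformulas. Only obligations need an argument. Suppose that $\alpha$ and $\beta$ have their truth values. At a position with $\beta=1$ or $\alpha=0$, (L1) forces the obligation to have its truth value, and it is discharged there. By (L2), all earlier values are then forced too. If there are only finitely many such positions, the signal is constant after the last one. It is then discharged infinitely often exactly when the constant is $0$ for $\mathbf U$, or $1$ for $\mathbf W$, and this is the truth value. ∎

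## 3 From Labellings to DPA

### 3.1 Modes, types and branching

**Modes.** Let $\mathcal L$ be a nonempty set of labellings of a finite word. The *modes* of $\psi$ on an interval $J$ are the distinct restrictions to $J$ of its signals in $\mathcal L$. We write $m(\psi,J)$ for their number. Shrinking $J$ cannot increase this number.

We call $\psi$ *$(R,M)$-tame in $\mathcal L$* if the positions can be partitioned into at most $R$ intervals, on each of which $\psi$ has at most $M$ modes. We call $\varphi$ *$K$-tame* if every finite word has a partition into at most $K$ intervals, on each of which every subformula has at most $K$ modes with respect to the set of all labellings. We always take $K\ge n$. By Lemma 1(a), $\varphi$ is $2^n$-tame.

*Example 1.* On a long word, $\mathbf X^d a$ has $2^d$ signals, since its last $d$ values are unconstrained. It is nevertheless $(d+1,2)$-tame: make each of the last $d$ positions an interval of its own.

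**Types.** The *summary* of a labelling of a finite word consists of its first column, its last column, and the set of obligations that it discharges somewhere. The *type* of a nonempty finite word is the set of summaries of its labellings. Since (L2) only relates adjacent columns, the type of $uv$ can be computed from those of $u$ and $v$.

**Lemma 2.** If $\varphi$ is $K$-tame, there are $2^{O(nK^4)}$ types.

*Proof.* Given a word, take a partition that witnesses tameness. For each subformula $\psi$ and each interval $J$, number the modes of $\psi$ on $J$ and record:

* the first and last bit of each mode;
* for each choice of modes of $\psi$ and its operands, whether the conditions (L1) and (L2) for $\psi$ hold inside $J$, and whether $\psi$ is discharged in $J$.

There are at most $nK$ pairs $(\psi,J)$, so the record has $O(nK^4)$ bits.

Every labelling arises by choosing one mode for each pair. The record tells us whether a given choice is a labelling, because the conditions across interval boundaries involve only first and last bits. It also gives the summary of that labelling. Hence it determines the type. ∎

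**Branching.** For a finite word $u$ and $0\le t\le|u|$, let $c_u(t)$ be the number of distinct restrictions to $[0,t)$ of initial labellings of $u$. This function is nondecreasing, and $c_u(0)=1$.

**Lemma 3.** If $\varphi$ is $K$-tame, then $c_u$ takes at most $H=nK^3+1$ values.

*Proof.* If $c_u(t+1)>c_u(t)$, two labellings first differ at $t$. So some subformula has two modes, on the interval containing $t$, that first differ at $t$. A subformula, an interval and a pair of modes account for at most one $t$. ∎

### 3.2 Construction of the DPA

**States and initial state.** After reading $u$, the automaton has selected *markers* $0=t_0<t_1<\dots<t_r=|u|$. Its state is the list of the types of the factors $u[t_{j-1},t_j)$ for $1\le j\le r$. The markers themselves are not stored. The initial state is the empty list.

Choose one summary from each type, so that the first column meets the initial conditions and adjacent summaries meet (L2). These sequences are exactly the sequences of summaries of initial labellings of $u$. By Lemma 1(b), for $j\ge1$ the number $c_u(t_j)$ is the number of last columns that the $j$-th summary has in such sequences. So the state determines all the numbers $c_u(t_j)$, and also the properties used next.

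**Transition function.** On reading a letter, append its type to the list. Let $u$ and $t_0,\dots,t_r$ now denote the extended word and markers. An index $i$ with $1\le i<r$ is

* *ripe* if $c_u(t_{i-1})=c_u(t_{i+1})$ and some initial labelling of $u$, called a *witness*, discharges every obligation within $[t_i,t_{i+1})$;
* *idle* if $i\ge2$ and $c_u(t_{i-2})=c_u(t_{i+1})$.

If some index is ripe or idle, take the least such $i$ and *remove* it. That is, delete the marker $t_i$, and replace the types of the two adjacent factors by the type of their concatenation.

**Coloring.** A transition that removes $i$ has color $2i$ if $i$ is ripe and has a witness with $\varphi(0)=1$. Otherwise it has color $2i+1$. Transitions without a removal have a fixed odd color larger than all others.

The idea is that the initial labellings form a tree, and equal values of $c_u$ mean that the tree does not branch between two markers. A labelling that survives a fixed marker for long enough, and keeps discharging its obligations, must be the true one. Appendix A proves the following.

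**Theorem 1.** The automaton accepts exactly the words that satisfy $\varphi$.

### 3.3 Complexity Analysis

There are never more than $3H$ markers between transitions. Indeed, if appending a letter produces $3H+1$ markers, then by Lemma 3 four consecutive ones have the same value of $c_u$. Some index is then idle, and a marker is removed.

Thus a state is a list of fewer than $3H$ types, and all colors can be taken to be at most $6H+1$. A type contains at most $2^{3n}$ summaries. So a transition can be computed in time polynomial in $H$ and $2^n$, by forward and backward passes through the list. With Lemma 2, we obtain:

**Corollary 1.** If $\varphi$ is $K$-tame, the DPA has $2^{K^{O(1)}}$ reachable states and $K^{O(1)}$ colors, and can be built in time $2^{K^{O(1)}}$.

The algorithm need not know $K$.

## 4 From LTL to Parity in $2^{2^{O(n\log(p+1)/\log n)}}$

We first count modes in a part of the syntax tree whose inputs are known. We then split the whole tree into such parts, and finally prove the matching lower bound.

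### 4.1 Regions

Fix a nonempty set $\mathcal L$ of labellings of a finite word. A node of the syntax tree is *fixed* if its subformula has the same signal in all of $\mathcal L$. A *region* is a nonempty connected set $T$ of inner nodes such that every child of a node of $T$ belongs to $T$ or is fixed. A *fork* of $T$ is a node of $T$ with two children in $T$. For any non-atomic $\theta$, Lemma 1(a) gives

$$m(\theta,J)\le 2\prod_{\gamma\text{ child of }\theta}m(\gamma,J).\tag{1}$$

Paying this factor $2$ at every node gives the bound $2^n$. We want to pay it almost only at forks.

Let $\theta\in T$ not be a fork. Its *active* operand is its child in $T$ if it has one, and an arbitrarily chosen child otherwise. Any other operand is fixed. If $\theta$ is $\alpha\mathbf U\beta$, $\alpha\mathbf W\beta$ or $\alpha\mathbf S\beta$, a position $t$ is a *reset* of $\theta$ when

* $\beta$ is active and $\alpha(t)=0$, or
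* $\alpha$ is active and $\beta(t)=1$.

The set of resets does not depend on the labelling.

**Lemma 4.** Let $\theta\in T$ be a non-fork with active operand $\gamma$, and let $J=[y,z]$.

(a) If $\theta$ is Boolean, then $m(\theta,J)\le m(\gamma,J)$.

(b) If $\theta=\mathbf X\gamma$ and $z+1$ is a position, then $m(\theta,J)\le m(\gamma,[y,z+1])$.

(c) If $\theta$ is an obligation and $z$ is a reset, then $m(\theta,J)\le m(\gamma,J)$.

(d) If $\theta$ is an obligation and $J$ contains no reset, then every mode of $\theta$ on $J$ is monotone, and $m(\theta,J)\le m(\gamma,J)+1$.

The mirror images of (b)–(d) hold for $\mathbf Y$ and $\mathbf S$.

*Proof.* Parts (a) and (b) are immediate. In (c), (L1) gives $\theta(z)=\beta(z)$, and (L2) determines the earlier values.

In (d), if $\beta$ is active, then $\theta(t)=\beta(t)\vee\theta(t+1)$ for $y\le t<z$. So $\theta$ is nonincreasing on $J$. If $\theta(z)=1$, it is constantly $1$. Otherwise it is determined by $\beta$ on $J$. If $\alpha$ is active, then $\theta(t)=\alpha(t)\wedge\theta(t+1)$, and the argument is dual. ∎

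Our first estimate gives very few modes, at the price of many intervals.

**Lemma 5.** The root of a region $T$ with $g$ forks is $((M+3)^{|T|},M)$-tame, where $M=2^{2g+1}$.

*Proof.* We use induction on $|T|$. Suppose that the root $\theta$ is a fork whose subregions have $g_1$ and $g_2$ forks. Take the common refinement of their partitions. The numbers of intervals at most add up, and by (1) there are at most $2\cdot2^{2g_1+1}\cdot2^{2g_2+1}=M$ modes on each.

Otherwise, start from the partition for the active operand, which is a single interval if that operand is fixed. We cut each interval $[y,z]$ into at most $M+3$ parts.

For a Boolean node no cut is needed. For $\mathbf X$, cut off the position $z$, on which there are at most $2\le M$ modes, and use Lemma 4(b).

For an obligation, cut after the last reset, if there is one. The part up to that reset has at most $M$ modes by Lemma 4(c). The reset-free remainder has at most $M+1$ modes, all monotone, by Lemma 4(d). Cut it wherever one of these modes changes value. This gives at most $M+2$ parts, each with at most two modes. Past operators are symmetric. ∎

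The second estimate also applies to large regions.

**Proposition 1.** The root of a region with $g$ forks is $(N,2M)$-tame, where

$$N=4n\,2^{\lceil\sqrt n\rceil},\qquad M=2^{\,g+2\sqrt n(\log n+4)}\,(n+1)^{2g+1}.$$

The proof is in Appendix B. It looks at the word through a window of random position and random scale. If an obligation has a reset shortly after the window, we widen the window slightly and use Lemma 4(c). If it has no reset in the window, Lemma 4(d) adds just one mode. We pay the factor $2$ only when neither case applies, and each node is in this situation at only $O(\log n)$ scales on average.

### 4.2 Upper bound

A *ground set* is a set $\mathcal G$ of subformulas of $\varphi$ that contains the atoms of $\varphi$ and is closed under subformulas.

**Theorem 2.** Let $\mathcal G$ be a ground set containing $\sigma$ temporal formulas. Let $f$ be the number of nodes of the syntax tree with two children whose formulas are outside $\mathcal G$. Then $\varphi$ is $K$-tame for some

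$$K=2^{O(\sigma+f+\sqrt n\log n)}.$$

*Proof.* Fix a finite word. By Lemma 1(a), its labellings fall into at most $2^\sigma$ classes according to their signals on $\mathcal G$. If $\varphi\in\mathcal G$, we are done. Otherwise fix a class. The nodes outside $\mathcal G$ form a region with $f$ forks, and hence with $f+1$ minimal nodes. Call a node of this region *low* if its subtree has at most $\sqrt n$ nodes and at most $\log n$ forks, and *high* otherwise.

*Low nodes.* Apply Lemma 5 to the subregion rooted at each low node $\theta$, and let $f_\theta$ be its number of forks. The common refinement of these partitions has at most $n(2n^2+3)^{\sqrt n}$ intervals. On each of them, $\theta$ has at most $2^{2f_\theta+1}$ modes.

The maximal low nodes have disjoint subtrees. So there are at most $f+1$ of them, and their numbers $f_\theta$ sum to at most $f$. On each interval, their modes therefore occur in at most $2^{3f+1}$ combinations.

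*High nodes.* Fix one such interval $J$ and one combination. Restrict to $J$ the labellings of the class that have this combination. For the resulting set of labellings, every child of a high node is high or fixed. So the high nodes, if there are any, form a region.

The minimal high nodes have disjoint subtrees, each with more than $\sqrt n$ nodes or more than $\log n$ of the original forks. Hence this region has at most $\sqrt n+f/\log n$ forks. By Proposition 1, every high node is $(N,M')$-tame on $J$, where

$$\log N=O(\sqrt n),\qquad \log M'=O(f+\sqrt n\log n).$$

*Combining the partitions.* Cut the word at every place used for any class, interval, combination or node. This gives at most

$$2^\sigma\cdot n(2n^2+3)^{\sqrt n}\cdot2^{3f+1}\cdot nN$$

intervals. On each of them, a subformula has at most $2^\sigma\cdot2^{3f+1}\cdot M'$ modes over all labellings. Both numbers are within the claimed bound. ∎

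*Example 2.* Let $\mathcal G$ consist of the subformulas without temporal operators. Then $\sigma=0$, and $f$ counts the binary operators that have temporal operators in both operands. Over any alphabet, the DPA has $2^{2^{O(f+\sqrt n\log n)}}$ states.

For the main result we put all short subformulas into the ground set. By a formula *written with $b$ characters* we mean its usual text over a fixed finite character set, with the names of propositions spelled out.

**Theorem 3.** Let $\varphi$ be an LTL formula, possibly with past operators.

(a) If $\varphi$ has length $n$ and at most $p\ge1$ propositions, it has a DPA with $2^{2^{O(n\log(p+1)/\log n)}}$ states and $2^{O(n\log(p+1)/\log n)}$ colors.

(b) If $\varphi$ is written with $b$ characters, it has a DPA with $2^{2^{O(b/\log b)}}$ states and $2^{O(b/\log b)}$ colors.

The constants are absolute for a given character set, and the bounds on states also bound the construction time.

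*Proof.* (a) Let $s=\lfloor\log n/(2\log(p+25))\rfloor$. Let $\mathcal G$ consist of the atoms and the subformulas of length at most $s$. Polish notation uses at most $p+24$ symbols, so padding with one more gives $\sigma\le(p+25)^s\le\sqrt n$.

The minimal nodes outside $\mathcal G$ have disjoint subtrees with at least $s+1$ nodes each. Hence

$$f\le\frac{n}{s+1}\le\frac{2n\log(p+25)}{\log n}.$$

Since $\sqrt n\log n=O(n/\log n)$, Theorem 2 and Corollary 1 give the claim.

(b) Let $\chi$ be the size of the character set, and let $s=\lfloor\log b/(2\log(\chi+1))\rfloor$. Let $\mathcal G$ consist of the atoms and the subformulas that have an occurrence of at most $s$ characters. Then $\sigma\le\sqrt b$. Disjoint subtrees occupy disjoint parts of the text, so $f\le b/(s+1)$. As $n=O(b)$, we conclude as before. ∎

### 4.3 Lower bound

The matching bound interpolates between the two families of Kupferman and Rosenberg [9], and uses their method.

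**Theorem 4.** For all large $n$ and all $1\le p\le n$, some formula of length at most $n$ over $p$ propositions requires $2^{2^{\Omega(n\log(p+1)/\log n)}}$ states in every deterministic automaton. The formula uses only $\neg,\wedge,\vee,\mathbf X,\mathbf U$.

*Proof.* We use $q=\max(p,2)$ letters as *digits*. These are $\{a_1\},\dots,\{a_p\}$ if $p\ge2$, and $\emptyset,\{a_1\}$ if $p=1$. Each digit $x$ is distinguished from the other digits by a literal $\ell_x$.

Suppose that $k+2\le q^d$. Give each symbol $j\in\{1,\dots,k,\#,\flat\}$ its own string of digits $x_1\dots x_d$, and encode $j$ by

$$\{a_1\}\{a_1\}\,\emptyset\,x_1\,\emptyset\,x_2\,\emptyset\cdots x_d\,\emptyset .$$

Consider a concatenation of codewords followed by $\emptyset^\omega$. Two consecutive letters contain $a_1$ only at the start of a codeword. So the formula

$$C_j=a_1\wedge\mathbf X\big(a_1\wedge\mathbf{XX}(\ell_{x_1}\wedge\mathbf{XX}(\ell_{x_2}\wedge\cdots\wedge\mathbf{XX}\,\ell_{x_d}))\big)$$

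holds exactly at the starts of the codewords for $j$. Define

$$\varphi_k=\mathbf F\Big(C_\#\wedge\bigwedge_{j=1}^k\Big(\mathbf X\big((\neg C_\#\wedge\neg C_\flat)\,\mathbf U\,C_j\big)\to\mathbf F(C_\flat\wedge\mathbf FC_j)\Big)\Big).$$

Let $\mathcal A$ be a family of subsets of $\{1,\dots,k\}$ of size $\lfloor k/2\rfloor$. Let $u_{\mathcal A}$ encode, for each $A\in\mathcal A$, the symbol $\#$ followed by the elements of $A$. For a subset $B$ of the same size, let $v_B$ encode $\flat$ and the elements of $B$, followed by $\emptyset^\omega$.

Then $u_{\mathcal A}v_B$ satisfies $\varphi_k$ iff some $A\in\mathcal A$ is contained in $B$, that is, iff $B\in\mathcal A$. So different families lead to different states, and at least $2^{\binom{k}{\lfloor k/2\rfloor}}=2^{2^{\Omega(k)}}$ states are needed.

The length of $\varphi_k$ is at most $c_0kd$ for an absolute constant $c_0\ge2$. Choose $d=\lceil\log n/\log q\rceil$ and $k=\lfloor n/(c_0d)\rfloor$. Then $k+2\le n\le q^d$ and $k=\Omega(n\log(p+1)/\log n)$. ∎

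The case $p=1$ shows that Theorem 3(b) is also tight.

*Remark 1.* Take $p=1$ and $d=\lceil\log(k+2)\rceil$. The formulas $C_j$ have $O(2^d)$ distinct subformulas in total, a constant number for each suffix of a digit string. So $\varphi_k$ has $O(k)$ distinct subformulas. Theorem 3(a) therefore fails if length is replaced by the size of the syntax DAG.

## 5 Application to Synthesis

In the realizability game, the propositions are divided into inputs and outputs. In each round the environment sets the inputs, and then the controller sets the outputs. A formula is *realizable* if the controller can ensure that it holds.

**Theorem 5.** For formulas written with $b$ characters, realizability can be decided, and a controller built, in time $2^{2^{O(b/\log b)}}$. No deterministic algorithm decides realizability in time $2^{2^{o(b/\log b)}}$, even without past operators.

For the upper bound, Theorem 3(b) gives a parity game with $v=2^{2^{O(b/\log b)}}$ vertices and $d=2^{O(b/\log b)}$ colors. Such a game can be solved, with a positional winning strategy, in time $v^{O(d)}$ [17]. The lower bound is an economical version of the usual hardness proof [15], and is given in Appendix C.

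## 6 Conclusion

We have determined the cost of translating LTL into deterministic parity automata, up to a constant factor in the top exponent, for every combination of formula length and number of propositions. For a fixed alphabet it is $2^{2^{\Theta(n/\log n)}}$. We do not claim that the number of colors or the term $\sqrt n\log n$ in Theorem 2 is optimal, and the construction has not been implemented.

## A Proof of Theorem 1

Fix an infinite word $w$. The list has bounded length by Section 3.3, so removals occur infinitely often. Let $i$ be the least index that is removed infinitely often. From some time on, no smaller index is removed. The markers $t_0,\dots,t_{i-1}$ are then constant, while $t_i$ tends to infinity. Below, $u$ is the prefix of $w$ read so far.

*Step 1: every sufficiently late removal of $i$ is ripe.* Suppose that $i$ is idle at a late time. Then $i\ge2$ and $c_u(t_{i-2})=c_u(t_i)$. The true labelling is fair, $t_{i-1}$ is constant and $t_i$ is large. So the true labelling discharges every obligation within $[t_{i-1},t_i)$. Hence $i-1$ is ripe, and an index smaller than $i$ is removed, a contradiction.

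*Step 2: every witness of a sufficiently late removal of $i$ agrees with the true labelling on $[0,t_{i+1})$.* The initial labellings of the prefixes of $w$ form a finitely branching tree under restriction. Its infinite branches are the initial labellings of $w$. By König's lemma, a node at depth $t_{i-1}$ that lies on no infinite branch has finitely many descendants. So for long enough $u$, every witness $\lambda$ agrees on $[0,t_{i-1})$ with some initial labelling $\lambda'$ of $w$.

Since $c_u(t_{i-1})=c_u(t_{i+1})$, initial labellings of $u$ that agree on $[0,t_{i-1})$ also agree on $[0,t_{i+1})$. Thus $\lambda'$ agrees with $\lambda$ on $[0,t_{i+1})$, and it discharges every obligation at or after $t_i$.

By Lemma 1(c), $w$ has only finitely many unfair initial labellings. Each has an obligation that is never discharged after some position. Once $t_i$ exceeds all these positions, $\lambda'$ must be fair, and so it is the true labelling.

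*Step 3: the colors.* By Steps 1 and 2, all late removals of $i$ have color $2i$ if $w\models\varphi$, and color $2i+1$ otherwise. All other late transitions have larger colors. So the automaton accepts $w$ iff $w\models\varphi$. ∎

## B Proof of Proposition 1

Let $\psi$ be the root of the region $T$. Starting from the left, repeatedly cut off the shortest interval on which $\psi$ has more than $M$ modes, and call it a *cell*. Adding one position at most doubles the number of modes, so $\psi$ has at most $2M$ modes on each cell. If the process stops with fewer than $N$ cells, the remainder has at most $M$ modes, and we are done.

Suppose instead that there are cells numbered $0,\dots,N-1$. We find one on which $\psi$ has at most $M$ modes, which is a contradiction.

*Step 1: random windows.* Put $\Lambda=\lceil\sqrt n\rceil$. Choose, uniformly and independently,

$$x\in\{N/4,\dots,3N/4-1\},\qquad \rho\in\{1,2,4,\dots,2^{\Lambda-1}\}.$$

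For $0\le d<n$, let $V_d$ be the union of the cells with numbers in

$$[\,x-(d+1)\rho,\ x+(d+1)\rho\,).$$

These cells exist, since $n\rho\le N/4$. The windows $V_d$ are nested, and each contains cell $x$.

Consider a non-fork $\theta\in T$ at depth $d$ below $\psi$. Since $\theta$ is an inner node, $d\le n-2$. If $\theta$ is an obligation, call it *bad* when $V_d$ contains a reset of $\theta$ but the $\rho$ cells following $V_d$ contain none. For an $\mathbf S$-node, use the $\rho$ cells preceding $V_d$ instead. No other node is bad.

*Step 2: few nodes are bad.* Fix an obligation $\theta$ as above; $\mathbf S$-nodes are symmetric. Call a cell *empty* if it contains no reset of $\theta$.

If $\theta$ is bad, cell number $x+(d+1)\rho$ lies in a maximal run of consecutive empty cells, of some length $L\ge\rho$. As $V_d$ contains a reset, this cell is among the first $2n\rho$ cells of the run. Given $\rho$, the cell determines $x$. So one run accounts for at most

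$$\sum_{\substack{\rho\le L\\ \rho\text{ a power of }2}}\min(L,2n\rho)\le L(\log n+4)$$

pairs $(x,\rho)$. Indeed, the terms with $\rho\le L/(2n)$ sum to at most $2L$, and there are at most $\log n+2$ other terms.

The runs have total length at most $N$, and there are $N\Lambda/2$ pairs in all. So $\theta$ is bad with probability at most $2(\log n+4)/\Lambda$. By linearity of expectation, we can fix $x$ and $\rho$ for which the number $B$ of bad nodes satisfies

$$B\le2\sqrt n(\log n+4).$$

*Step 3: counting modes.* For a node $\theta$ at depth $d$ below $\psi$, write $\mu(\theta)=m(\theta,V_d)$. Fixed nodes have $\mu=1$. By (1), a fork with children $\gamma_1,\gamma_2$ satisfies $\mu(\theta)\le2\mu(\gamma_1)\mu(\gamma_2)$, and a bad node with active operand $\gamma$ satisfies $\mu(\theta)\le2\mu(\gamma)$.

Every other node $\theta\in T$, with active operand $\gamma$, satisfies

$$\mu(\theta)\le\mu(\gamma)+1.$$

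For Boolean nodes and $\mathbf X$, this follows from Lemma 4(a) and (b). For an obligation without a reset in $V_d$, it follows from Lemma 4(d). Any other obligation that is not bad has a reset $z$ in the $\rho$ cells following $V_d$. Apply Lemma 4(c) to $[\min V_d,z]$, which contains $V_d$ and is contained in $V_{d+1}$. Past operators are symmetric.

Deleting the forks splits $T$ into at most $2g+1$ downward paths. Consider a path with $j$ bad nodes, and let $\gamma$ be the active operand of its lowest node. The top node of the path has

$$\mu\le2^j(\mu(\gamma)+n)\le2^j(n+1)\mu(\gamma).$$

Multiplying over all paths and forks gives

$$\mu(\psi)\le2^{g+B}(n+1)^{2g+1}\le M.$$

Since $V_0$ contains cell $x$, the formula $\psi$ has at most $M$ modes on that cell, a contradiction. ∎

## C Proof of the Lower Bound in Theorem 5

By the time hierarchy theorem, some language $P$ is decidable in time $O(2^{2^k})$ on inputs of length $k$, but not in time $2^{2^{k/2}}$. Deterministic time $t(k)$ is contained in alternating space $O(\log t(k))$ [4]. So an alternating one-tape machine accepts $P$ in space $O(2^k)$.

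Encode its configurations as words of length $D=2^h$ over a fixed alphabet, where $h=k+O(1)$, with a border symbol exactly at both ends. In each step the universal player and then the existential player choose a bit, and only the bit of the player who owns the configuration matters. Halting configurations repeat. Each new symbol is a fixed function $\Delta$ of the old symbol, its two neighbors and the two bits. Borders are mapped to borders regardless of their neighbors.

The environment controls propositions $i$ and $e$. In each round the controller outputs a symbol, bits $g,g'$, counter bits $c_1,\dots,c_h$, and carry bits $d_1,\dots,d_{h+1}$. The specification is the conjunction of four requirements.

1. The counter starts at zero, and
$$\mathbf G\Big(d_1\wedge\bigwedge_{j=1}^h\big((d_{j+1}\leftrightarrow(d_j\wedge c_j))\wedge(\mathbf Xc_j\leftrightarrow\neg(c_j\leftrightarrow d_j))\big)\Big).$$
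Thus $\mathit{last}:=d_{h+1}$ marks the ends of consecutive blocks of length $D$.

2. The first block is the initial configuration, and every block has borders exactly at its ends. The bits $g,g'$ are constant on each block, and $g$ equals the value of $i$ at the first position of the block.

3. An accepting state eventually appears.

4. Put $e'=\mathbf{XX}e$ and $\langle\alpha\rangle=\neg e'\,\mathbf U\,(e'\wedge\alpha)$. The formula
$$\big((\neg e'\wedge\neg\mathit{last})\,\mathbf U\,(\neg e'\wedge\mathit{last}\wedge\mathbf X(\neg\mathit{last}\,\mathbf U\,e'))\big)\wedge\bigwedge_{j=1}^h(c_j\leftrightarrow\langle c_j\rangle)$$
holds at $t$ exactly when the first position from $t$ on that satisfies $e'$ is $t+D$. Whenever it holds, the symbol at $t+D+1$ must be $\Delta$ applied to the symbols at $t,t+1,t+2$ and the bits $g,g'$ at $t+D+1$. This conclusion is a case distinction of constant length, using formulas $\langle\mathbf X\alpha\rangle$.

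If the machine accepts, the controller wins by writing the computation given by a winning existential strategy. If it rejects, the environment plays a winning universal strategy through $i$, and raises $e$ only in the round after the first incorrect symbol. A play that satisfies requirements 1 and 2 then violates requirement 4 if some symbol is incorrect, and requirement 3 otherwise.

The specification has length $O(k)$ and $O(k)$ propositions. It can therefore be written with $b=O(k\log k)$ characters, in polynomial time. An algorithm running in time $2^{2^{o(b/\log b)}}$ would decide $P$ in time $2^{2^{o(k)}}$, a contradiction. ∎
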